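\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Bell states and entanglement of polar molecules in electric fields at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement of polar molecules in static electric fields is studied without truncating the rotational spectrum. The molecules rotate in two or three dimensions and form a finite array of any size and geometry. It is proved that any two of them are entangled in every eigenstate and at every finite temperature, whatever the strength and direction of the field. Moreover, local operations on a single copy of the pair yield, with nonzero probability, any Bell state, or a maximally entangled state of any dimension, with fidelity arbitrarily close to one. Both thermal properties are lost when only finitely many levels are kept, as in the usual two-level model. The decay of the entanglement at high temperature is also determined. With the temperature $T$ in units of the rotational constant, the negativity and the best success probability lie between $\exp(-CT\ln^2T)$ and $\exp(-cT\ln^2T)$. The constants depend on the local couplings but not on the number of molecules.
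\end{abstract}

\maketitle

\section{Introduction}

Entanglement is the resource behind many quantum protocols, and the Bell state is its standard unit \cite{Bennett93,Horodecki09}. Interactions produce entanglement in equilibrium \cite{Arnesen01}, but heating usually removes it. Every system of finite dimension becomes separable above a finite temperature \cite{Fine05,Osenda05}. For spin lattices this threshold is independent of the size \cite{Bakshi24}, a result recently sharpened \cite{Kiani26} and extended to power-law interactions \cite{Putterman26}. In spin chains the entanglement also ends at a finite distance \cite{Scalet26}. Harmonic oscillators have a threshold temperature as well \cite{Anders08}. For other systems of infinite dimension, Merkli and Zagrodnik proved that the partial transpose is positive at high temperature when the interaction obeys a Hilbert-Schmidt bound in imaginary time \cite{Merkli25}. Entanglement at all temperatures is known in some cases, such as the Jaynes-Cummings model, whose coupling is unbounded (see the references in \cite{Merkli25}), and ensembles restricted to a symmetry sector \cite{Negari25}.

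Polar molecules are entangled by the dipole-dipole interaction, and their rotation can be controlled by an electric field \cite{DeMille02}. Their thermal entanglement has been calculated with a few rotational levels per molecule \cite{Milman08,Wei11}, while larger bases have been used for the ground states of chains \cite{Iouchtchenko18,Serwatka24}. The closest work is that of Liao \cite{Liao16}, who treated two planar molecules with two levels each. In that model four Bell-like eigenstates coexist only when the field is parallel or perpendicular to the intermolecular axis. The concurrence is suppressed by heating, and it must vanish above a threshold because the dimension is finite. In this work we keep all rotational levels and allow any number of molecules, rotating in two or three dimensions. We prove that every Bell state can be extracted with arbitrarily high fidelity from any pair, for every field direction, in every eigenstate, and at every temperature. The threshold temperature is therefore absent, although the interaction is bounded. We then find the rate at which the entanglement decays at high temperature, with upper and lower bounds of the same order in the exponent. All results are analytic.

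\section{Model and theory}

We consider $N\geq2$ identical rigid polar molecules at fixed, distinct positions. The Hamiltonian is
\begin{align}
H={}&\sum_{i}\left(BL_i^2-\bm\omega_i\cdot\hat\mu_i\right)\nonumber\\
&+\sum_{i<j}\Omega_{ij}\left[\hat\mu_i\cdot\hat\mu_j-3(\hat\mu_i\cdot\hat u_{ij})(\hat\mu_j\cdot\hat u_{ij})\right].\label{H}
\end{align}
Here $B$ is the rotational constant, $L_i$ is the angular momentum, $\hat\mu_i$ is the direction of the dipole, and $\bm\omega_i$ is the applied field multiplied by the dipole moment $\mu$. The pair $i,j$ has axis $\hat u_{ij}$, distance $r_{ij}$, and coupling $\Omega_{ij}=\mu^2/4\pi\epsilon_0r_{ij}^3$. The molecules are called planar if all positions and dipoles lie in one plane, and spatial if the dipoles range over the sphere. Two planar molecules in a uniform field give the Hamiltonian of Ref.~\cite{Liao16}. We set $B=k_B=1$ and $\beta=1/T$.

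Any two molecules are selected and labeled $1$ and $2$. The $x$ axis is taken along $\hat u_{12}$. The $z$ axis is perpendicular to it, and normal to the plane in the planar case. The dipole components are $\mu_i^\pm=\sin\vartheta_i\,e^{\pm i\phi_i}$ and $\mu_i^z=\cos\vartheta_i$, with $\vartheta_i=\pi/2$ for planar molecules. The field-free states are $|\ell,m\rangle$, where $m$ is the angular momentum along $z$. Their energy is $\ell(\ell+1)$ in the spatial case and $\ell^2$, with $\ell=|m|$, in the planar case. Each dipole component has norm at most one and changes $\ell$ by $\pm1$. The components $\mu^\pm$ change $m$ by $\pm1$, and $\mu^z$ conserves it. With $M=\mu_1^+\mu_2^+$ and $g=3\Omega_{12}/4>0$, the interaction of the pair reads
\begin{equation}
V_{12}=-\left(gM+\tfrac{g}{3}\mu_1^+\mu_2^-+\mathrm{H.c.}\right)+\Omega_{12}\mu_1^z\mu_2^z.\label{V12}
\end{equation}

The Hamiltonian is split as
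\begin{equation}
H=K+V+H_r,\qquad V=\sum_a\mu_aO_a,
\end{equation}
where $K=L_1^2+L_2^2$ and $H_r$ contains all terms that involve neither molecule. Each $\mu_a$ is a dipole component of molecule 1 or 2, or a product of one component of each. The coefficient $O_a$ is a constant or a function of the remaining dipoles. The local interaction strength is $v=\sum_a\|O_a\|\geq\|V\|$. For planar arrays with a minimum spacing and bounded fields, $v$ is bounded independently of $N$.

The array is in a state $\rho=\sum_\nu p_\nu|\Psi_\nu\rangle\langle\Psi_\nu|$, where $H\Psi_\nu=E_\nu\Psi_\nu$. This is either the thermal state $e^{-\beta H}/Z_H$, with $Z_H=\Tr e^{-\beta H}$, or a single eigenstate. For an eigenstate we put $T=0$ in the estimates below. The reduced state of the pair is $\rho_{12}$. In the thermal case, expanding in $V$ and tracing out the other molecules gives
\begin{align}
\rho_{12}=\frac{Z_r}{Z_H}\sum_{n\geq0}(-1)^n&\sum_{a_1,\dots,a_n}\int dt\;\Gamma_{a_1\dots a_n}(t)\nonumber\\
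&\times e^{-t_0K}\mu_{a_1}e^{-t_1K}\cdots\mu_{a_n}e^{-t_nK}.\label{dyson}
\end{align}
The integral is over $t_j\geq0$ with $\sum_jt_j=\beta$, a region of volume $\beta^n/n!$. The other quantities are $Z_r=\Tr e^{-\beta H_r}$ and $\Gamma=Z_r^{-1}\Tr(e^{-t_0H_r}O_{a_1}\cdots O_{a_n}e^{-t_nH_r})$. H\"older's inequality for traces and the min-max principle give
\begin{equation}
|\Gamma|\leq\prod_j\|O_{a_j}\|,\qquad e^{-\beta v}\leq\frac{Z_H}{Z_rZ_0}\leq e^{\beta v},\label{holder}
\end{equation}
where $Z_0=\Tr e^{-\beta K}$ lies between $1$ and a constant times $(1+T)^2$.

Two quantities are used to measure the entanglement. The negativity $\mathcal N$ is the absolute sum of the negative eigenvalues of the partial transpose of $\rho_{12}$ \cite{Vidal02}. The second quantity refers to local operations with classical communication, applied to one copy of $\rho_{12}$ and allowed to fail \cite{Gisin96}. On success they deliver two $d$-level systems, whose fidelity $F$ is their overlap with the projector onto
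\begin{equation}
|\Phi_d\rangle=\frac1{\sqrt d}\sum_{j=0}^{d-1}|jj\rangle.
\end{equation}
We denote by $P_{d,\delta}$ the supremum of the success probability subject to $F\geq1-\delta$. The property $P_{d,\delta}>0$ for all $\delta>0$ is known as quasidistillability \cite{Horodecki99}.

\section{Results and discussion}

The two main results hold for planar and spatial molecules, for any positions, and for any fields.

(A) \emph{Let $\rho$ be an eigenstate of $H$ or a thermal state with $0<T<\infty$. Then $P_{d,\delta}>0$ for all $d\geq2$ and $\delta>0$. For thermal states of planar molecules, $P_{d,\delta}$ has a positive lower bound that depends only on $g$, $v$, $T$, $d$, and $\delta$.}

(B) \emph{Let $d\geq2$ and $0<\delta<1-1/d$. There are positive constants $c$, $C$, and $T_0$, depending only on $g$, $v$, $d$, and $\delta$, such that for $T\geq T_0$}
\begin{align}
e^{-CT\ln^2T}&\leq P_{d,\delta}\leq e^{-cT\ln^2T},\label{BP}\\
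e^{-CT\ln^2T}&\leq\mathcal N\leq e^{-cT\ln^2T}.\label{BN}
\end{align}
\emph{The lower bounds require only the levels $\ell_1,\ell_2\leq CT\ln T$. If $H$ is instead truncated to $\ell_1,\ell_2\leq\frac14T\ln T$, the thermal state of the pair is separable.}

For $d=2$, a local Pauli operation turns $|\Phi_2\rangle$ into any of the four Bell states, and the concurrence of the output is at least $1-2\delta$ \cite{Bennett96}. Hence $\rho_{12}$ is always entangled and distillable. A state of Schmidt number $n$ cannot give $F>n/d$ \cite{Terhal00}, so the Schmidt number of $\rho_{12}$ is infinite.

The origin of these properties is the term $M$ in Eq.~(\ref{V12}), which raises $m_1$ and $m_2$ together. A local filter that favors large $m_1$ and $m_2$ amplifies this term more than any other. It then fixes $\phi_1+\phi_2$ modulo $\pi$, while the spread of $m_1-m_2$ stays moderate. The product of the two spreads tends to zero, as in an Einstein-Podolsky-Rosen state.

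To make this precise, we write $\xi\cdot m=\xi_1m_1+\xi_2m_2$ and define
\begin{equation}
Z(\xi)=\Tr\left(\rho\,e^{2\xi\cdot m}\right),\qquad\rho_\xi=\frac{e^{\xi\cdot m}\rho\,e^{\xi\cdot m}}{Z(\xi)}.
\end{equation}
The filter has the parameters
\begin{equation}
\xi=(y+\zeta,\,y-\zeta),\qquad|\zeta|\leq\zeta_0y,\qquad s=e^y.\label{xi}
\end{equation}
We take $\zeta_0=1/2$, except for one case below where a smaller constant is needed. Two limits are treated together:
\begin{align*}
&\text{(I)}\quad\rho\text{ is fixed and }y\to\infty;\\
&\text{(II)}\quad T\to\infty\text{ and }y\text{ is the larger root of }e^y=Ty.
\end{align*}
In both limits $Ty\leq s$ for large $y$, and in limit (II) one has $\ln T\leq y\leq2\ln T$. The letters $c$ and $C$ denote positive constants that may change from line to line. In limit (I) they may depend on $\rho$, but for planar thermal states only through $g$, $v$, and $T$. In limit (II) they depend only on $g$ and $v$. The dependence on $d$ and $\delta$ enters at the final step.

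We first bound the rotational tail of an eigenvector, using the exponential weights of Combes and Thomas and of Agmon \cite{Combes73,Agmon82}. Let $K'+U$ be a Hamiltonian of $N'$ molecules with kinetic energy $K'$. The basis states are labeled by $x$, and $r(x)=\sum_i\ell_i$. Suppose that the Hermitian matrix $U$ has bounded entries, a bounded number of them in each row, and changes $r$ by at most two. Let $\psi$ be a normalized eigenvector of energy $E$. Since $K'\geq r^2/N'$, the numbers $b_n=\sup_{r(x)\geq n}|\psi(x)|$ obey $b_n\leq Cb_{n-2}/(n^2/N'-E)$ for large $n$. Thus $\psi$ decays faster than any exponential of $r$, which justifies the manipulations that follow.

Let $W(x)$ be real, with $|W|\leq w\sqrt{K'}$, and let $W(x)-W(x')\leq2\kappa$ whenever $U(x,x')\neq0$, where $\kappa>0$. For $0\leq t\leq1$, the vector $\psi_t=e^{tW}\psi$ is an eigenvector of $K'+e^{tW}Ue^{-tW}$. The second term has norm at most $Ce^{2\kappa t}$, as its row and column sums show. The mean of $K'$ in $\psi_t$ is therefore at most $E_++Ce^{2\kappa t}$, where $E_+=\max(E,0)$. The derivative of $\ln\|\psi_t\|$ is the mean of $W$, which is at most $w(\sqrt{E_+}+Ce^{\kappa t})$. Integration yields
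\begin{equation}
\ln\|e^W\psi\|\leq w\sqrt{E_+}+Cw\,\frac{e^\kappa-1}{\kappa}.\label{agmon}
\end{equation}

This estimate controls $Z(\xi)$. Take $W=\xi\cdot m+b(\ell_1+\ell_2)$ with $b=0$ or $1$, where for the moment $\xi$ is any vector with $\xi_i\geq0$ and $0<\xi_1+\xi_2\leq2y$. We may use $w=|\xi|+2b$ and $2\kappa=\xi_1+\xi_2+2b\geq w$. The result is
\begin{equation}
\ln\Tr\left(\rho\,e^{2W}\right)\leq T(|\xi|+2b)^2+Ce^{(\xi_1+\xi_2)/2}+Cy.\label{upper}
\end{equation}
For an eigenstate this follows directly from Eq.~(\ref{agmon}). For a thermal state, define the two-molecule Hamiltonian $\bar H=K-\bar V$ by $\bar V(x,x')=\sum_a\|O_a\|\,|\mu_a(x,x')|$. Equations (\ref{dyson}) and (\ref{holder}) give $\rho_{12}(x,x)\leq e^{\beta v}\langle x|e^{-\beta\bar H}|x\rangle$. We apply Eq.~(\ref{agmon}) to each eigenvector of $\bar H$. Its energy satisfies $\bar E\geq-C$, and with $\lambda=\sqrt{\bar E_+}$,
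\begin{equation}
-\beta\bar E+2w\lambda\leq C\beta+Tw^2-(\lambda-Tw)^2/T.
\end{equation}
By the min-max principle, at most $C(1+n)^4$ eigenvectors have $\lambda\leq n$. For $\lambda\geq Tw+T$, the quantity $(\lambda-Tw)^2/T$ is at least $\lambda-Tw$. The sum of $e^{-\beta\bar E+2w\lambda}$ is thus at most $C(1+T+Tw)^4e^{Tw^2}\leq e^{Tw^2+Cy}$, which proves Eq.~(\ref{upper}).

The corresponding lower bound, for $\xi$ as in Eq.~(\ref{xi}), is
\begin{equation}
\ln Z(\xi)\geq T|\xi|^2-Cy.\label{lower}
\end{equation}
For an eigenstate it follows from Jensen's inequality. For a thermal state, we apply $\langle\psi|e^{-\beta H}|\psi\rangle\geq e^{-\beta\langle\psi|H|\psi\rangle}$ to the products of $|x\rangle$ with the eigenstates of $H_r$. Together with Eq.~(\ref{holder}), this gives $\rho_{12}(x,x)\geq e^{-\beta K(x)-2\beta v}/Z_0$. The single label with $\ell_i=m_i=\lfloor T\xi_i\rfloor$ then yields Eq.~(\ref{lower}).

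From now on, averages and probabilities refer to $\rho_\xi$. Equation (\ref{upper}) with $b=1$ and Eq.~(\ref{lower}) give $\langle e^{2(\ell_1+\ell_2)}\rangle\leq e^{Cs}$. Hence $\Prob(\ell_1+\ell_2>Cs+t)\leq e^{-2t}$, and
\begin{equation}
\langle K\rangle\leq Cs^2.\label{K}
\end{equation}

The parameter $\zeta$ is used to control $J=m_1-m_2$. At fixed $y$, the function $f(\zeta)=\ln Z(\xi)$ is convex, with $f''=4\operatorname{Var}J$. It lies between $-Cy$ and $C(Ty^2+s)$ for $|\zeta|\leq\zeta_0y$. By convexity, $|f'|\leq C(Ty^2+s)/y$ on the middle half of this interval. The mean value theorem provides a point at which
\begin{equation}
\operatorname{Var}J\leq C\left(T+s/y^2\right)\leq Cs/y.\label{var}
\end{equation}
This value of $\zeta$ is adopted below.

Next, we examine the angle $\Theta=\phi_1+\phi_2$ by a commutator identity of the Carleman type \cite{Hormander63}. Conjugation by the filter replaces $\mu_i^\pm$ with $e^{\pm\xi_i}\mu_i^\pm$. Since $\xi_i\leq3y/2$ and $|\xi_1-\xi_2|\leq y$,
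\begin{equation}
e^{\xi\cdot m}Ve^{-\xi\cdot m}=-gs^2M+R,\qquad|R|\leq Cs^{3/2},
\end{equation}
where $R$ is a function of the orientations. The vector $\chi=e^{\xi\cdot m}\Psi_\nu$ satisfies $(K-gs^2M+R+H_r-E_\nu)\chi=0$. We take the scalar product with $Y\chi$, where
\begin{equation}
Y=\operatorname{Im}M=\sin\vartheta_1\sin\vartheta_2\sin\Theta,
\end{equation}
and keep the imaginary part. The term $H_r-E_\nu$ drops out because it commutes with $Y$. An integration by parts leaves
\begin{equation}
gs^2\|Y\chi\|^2=\operatorname{Im}\!\int\!\chi^*\nabla Y\cdot\nabla\chi+\langle\chi|Y\operatorname{Im}R|\chi\rangle,
\end{equation}
where $\nabla$ acts on molecules 1 and 2, and $|\nabla Y|\leq C$. Summing with the weights $p_\nu/Z(\xi)$ and using the Cauchy-Schwarz inequality, we find $gs^2\langle Y^2\rangle\leq C\langle K\rangle^{1/2}+Cs^{3/2}\langle Y^2\rangle^{1/2}$. By Eq.~(\ref{K}),
\begin{equation}
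\langle Y^2\rangle\leq C/s.\label{Y}
\end{equation}
For planar molecules $Y=\sin\Theta$. Equations (\ref{var}) and (\ref{Y}) then show that $\langle\sin^2\Theta\rangle\operatorname{Var}J\leq C/y$.

For spatial molecules, $Y$ could also be small because a dipole points along $z$. This is excluded by showing that, for some $c>0$,
\begin{equation}
\Prob(m_i<cs)\to0\qquad(i=1,2).\label{mlarge}
\end{equation}
It suffices to treat $i=1$. For $0<h\leq\xi_1$, Markov's inequality gives
\begin{equation}
\Prob(m_1<n)\leq e^{2hn}Z(\xi_1-h,\xi_2)/Z(\xi).\label{markov}
\end{equation}
In limit (II) we take $h=\xi_1$ and $n=T\xi_1/4\geq s/8$. By Eqs.~(\ref{upper}) and (\ref{lower}), the logarithm of the right side is at most $-Ty^2/8+CTy$, which tends to $-\infty$.

In limit (I) we use the stronger bound
\begin{equation}
\ln Z(\xi)\geq c_0s,\label{growth}
\end{equation}
derived below for suitable positive $c_0$ and $\zeta_0$. The logarithm of the right side of Eq.~(\ref{markov}) is then at most $2hn+Cse^{-h/2}+Cy^2-c_0s$. We fix $h$ so that $Ce^{-h/2}\leq c_0/4$ and take $n=c_0s/8h$. Equation (\ref{mlarge}) follows again.

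Equation (\ref{growth}) is obtained from the largest weighted coefficient of one eigenstate, in the spirit of the Wiman-Valiron method \cite{Hayman74}. Fix $\Psi=\Psi_\nu$ with $p_\nu>0$ and energy $E$. Here $x$ labels all $N$ molecules, and $H=K'-gM+U'$. Put $S=m_1+m_2$ and
\begin{equation}
Q=\sum_{i=1}^2(\ell_i-m_i)+|m_1-m_2|+\sum_{j\geq3}\ell_j.
\end{equation}
Then $0\leq Q\leq3r$ and $S+Q\geq r$. Each term of $U'$ raises $S$ by at most one and changes $Q$ by at most six. The operator $M$ raises $S$ by two and never raises $Q$, since
\begin{align}
\mu^+|\ell,m\rangle&=\alpha_{\ell m}|\ell+1,m+1\rangle+\gamma_{\ell m}|\ell-1,m+1\rangle,\nonumber\\
|\alpha_{\ell m}|^2&=\frac{(\ell+m+1)(\ell+m+2)}{(2\ell+1)(2\ell+3)},\quad|\gamma_{\ell m}|\leq1.
\end{align}
Choose $n_0\geq0$ so that $\Psi$ does not vanish identically on the set $X$ of labels with $m_1,m_2\geq-n_0$. On this set $|\alpha_{\ell_im_i}|\geq\alpha_0$ for $i=1,2$ and some $\alpha_0>0$. Fix $\eta>0$ with $6e^{-2\eta}\leq\alpha_0^2$, and let $x$ maximize $|\Psi(x)|e^{yS+\eta Q}$ on $X$.

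Let $x^+$ be obtained from $x$ by raising $\ell_1$, $m_1$, $\ell_2$, and $m_2$ by one. All labels that occur in the equation
\begin{equation}
g(M\Psi)(x^+)=[K'(x^+)-E]\Psi(x^+)+(U'\Psi)(x^+)
\end{equation}
belong to $X$. The left side contains $\Psi(x)$ with a coefficient of modulus at least $g\alpha_0^2$. Its other three labels have the same $S$ as $x$, and a value of $Q$ that is larger by at least two. On the right side, $x^+$ has the same $Q$ as $x$, and $S$ is larger by two. In the last term $S$ is at least $S(x)+1$. The maximality of $x$ therefore gives
\begin{equation}
g\alpha_0^2/2\leq|K'(x^+)-E|\,s^{-2}+C/s.
\end{equation}
Consequently $S(x)+Q(x)\geq r(x)\geq cs$ for large $y$. Comparison with one fixed label shows that $\ln|\Psi(x)|+yS+\eta Q\geq-Cy$. We add these two inequalities and rename $y+1$ as $y$. For every large $y$, there is then a label with
\begin{equation}
\ln|\Psi(x)|+yS+(\eta+1)Q\geq cs.\label{witness}
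\end{equation}
On the other hand, Eq.~(\ref{agmon}) applies to $W=y(S+Q/6)$ with $\kappa=y$ and $w=Cy$. It gives $\ln|\Psi(x)|+yS+yQ/6\leq Cs$, so the label in Eq.~(\ref{witness}) has $Q\leq Cs/y$. Since $\xi\cdot m\geq yS-|\zeta|Q$,
\begin{equation}
\ln|\Psi(x)|+\xi\cdot m\geq cs-(\eta+1+\zeta_0y)Cs/y.
\end{equation}
This is at least $cs/2$ for a sufficiently small constant $\zeta_0$ and large $y$. As $Z(\xi)\geq p_\nu|\Psi(x)|^2e^{2\xi\cdot m}$, Eq.~(\ref{growth}) is proved.

The operators $m_i$ and $\vartheta_i$ commute, and $L_i^2\geq m_i^2/\sin^2\vartheta_i$. Thus
\begin{equation}
\Prob(\sin\vartheta_i<t)\leq\Prob(m_i<cs)+\frac{t^2\langle K\rangle}{c^2s^2}.
\end{equation}
With $t=y^{-1/12}$, Eqs.~(\ref{K}) and (\ref{mlarge}) imply
\begin{equation}
q\equiv\Prob\left(\sin\vartheta_1\sin\vartheta_2<y^{-1/6}\right)\to0.\label{q}
\end{equation}
For planar molecules $q=0$. The two kinds of molecules can now be treated together.

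The Bell states are extracted by a modular encoding of the kind introduced for oscillators and rotors \cite{GKP01,Raynal10}. Let $\Xi$ be a purification of $\rho_\xi$. The unitary operator $D=e^{i\Theta}$ raises $m_1$ and $m_2$ by one and leaves the dependence on $\vartheta_1$ and $\vartheta_2$ unchanged. Let $k$ be an even integer nearest to $s^{1/2}y^{-1/4}$. For even $n$ one has $|e^{in\Theta}-1|\leq n|\sin\Theta|$. Equations (\ref{Y}) and (\ref{q}) therefore give, for $0\leq j<d$,
\begin{align}
\|(D^{jk}-1)\Xi\|^2&\leq4q+d^2k^2y^{1/3}\langle Y^2\rangle\nonumber\\
&\leq4q+Cd^2y^{-1/6}.\label{shift}
\end{align}
Let $\bar J$ be an integer nearest to $\langle J\rangle$. For an offset $a\in\{0,\dots,k-1\}$, define $j_1,j_2\in\{0,\dots,d-1\}$ by
\begin{equation}
j_1\equiv\left\lfloor\frac{m_1-a}{k}\right\rfloor,\quad j_2\equiv\left\lfloor\frac{m_2+\bar J-a}{k}\right\rfloor\pmod d.
\end{equation}
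The two integer parts differ for at most $|J-\bar J|$ offsets. By Eq.~(\ref{var}), some offset satisfies
\begin{equation}
\Prob(j_1\neq j_2)\leq\langle|J-\bar J|\rangle/k\leq Cy^{-1/4}.\label{mismatch}
\end{equation}
Each molecule is subjected to the isometry
\begin{equation}
|m_i\rangle\mapsto|j_i\rangle\otimes|m_i-kj_i\rangle,\label{iso}
\end{equation}
which acts trivially on the dependence on $\vartheta_i$. Only the register $|j_i\rangle$ is kept.

Let $\Pi_j$ project onto $j_1=j_2=j$, so that $D^{jk}\Pi_0=\Pi_jD^{jk}$. The isometries map the vector $\Xi'=\sum_jD^{jk}\Pi_0\Xi$ to the product of $|\Phi_d\rangle$ with a vector of the discarded variables. Moreover,
\begin{equation}
\|\Xi-\Xi'\|^2=\Prob(j_1\neq j_2)+\sum_j\|\Pi_j(1-D^{jk})\Xi\|^2.
\end{equation}
By Eqs.~(\ref{shift}) and (\ref{mismatch}), this tends to zero in both limits. We may take $\delta<1$, and we choose $y$ so large that $\|\Xi-\Xi'\|^2\leq\delta/8$.

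It remains to replace $e^{\xi\cdot m}$ with a physical filter. Let $\Lambda_i$ project onto $\ell_i\leq L$, and put $\Lambda=\Lambda_1\Lambda_2$. By Eq.~(\ref{K}), the choice $L=\lceil Cs/\sqrt\delta\rceil$ ensures that $\|(1-\Lambda)\Xi\|^2\leq\langle K\rangle/L^2\leq\delta/8$. The operators
\begin{equation}
A_i=e^{\xi_i(m_i-L)}\Lambda_i
\end{equation}
have norm at most one, so each describes an outcome of a measurement on one molecule. When both outcomes occur, the state is proportional to $\Lambda\Xi$. After the isometries (\ref{iso}),
\begin{equation}
1-F\leq\frac{\left(\|\Xi-\Xi'\|+\|(1-\Lambda)\Xi\|\right)^2}{\|\Lambda\Xi\|^2}\leq\delta.
\end{equation}
By Eq.~(\ref{lower}), the success probability is
\begin{equation}
P=e^{-4yL}Z(\xi)\|\Lambda\Xi\|^2\geq e^{-Csy/\sqrt\delta}.
\end{equation}
Limit (I) now proves (A). In limit (II), $s\leq2T\ln T$ and $sy\leq4T\ln^2T$, which gives the lower bound in Eq.~(\ref{BP}) and the stated range of levels. For $d=2$ and $\delta=1/4$, the output has negativity at least $1/4$. Local operations do not increase the average negativity \cite{Vidal02}, so $\mathcal N\geq P/4$. This is the lower bound in Eq.~(\ref{BN}).

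The upper bounds follow by comparison with a truncated model. Put $L_0=\lfloor\frac14T\ln T\rfloor$, and let $\sigma$ be the series (\ref{dyson}) with all operators restricted to $\ell_1,\ell_2\leq L_0$. Up to normalization, $\sigma$ is the thermal state of the pair for the truncated Hamiltonian. As in Ref.~\cite{Merkli25}, we factor out the free weights:
\begin{equation}
\sigma=\frac{Z_r}{Z_H}\,e^{-\beta K/2}(1+G)\,e^{-\beta K/2}.
\end{equation}
Each term of the Hermitian operator $G$ is a product of operators $e^{tK}\mu_ae^{-tK}$ with $|t|\leq\beta/2$. Adjacent retained levels differ in energy by at most $2L_0$. Separating the parts that raise and lower $\ell$ shows that a conjugated dipole component has norm at most $2e^{\beta L_0}\leq2T^{1/4}$. By Eq.~(\ref{holder}), $G$ is therefore a sum of integrals of tensor products $A\otimes A'$, whose norms add up to at most $e^{4v/\sqrt T}-1$.

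The Hermitian part of $A\otimes A'$ is $\operatorname{Re}A\otimes\operatorname{Re}A'-\operatorname{Im}A\otimes\operatorname{Im}A'$. For large $T$, it follows that $1+G$ is a convex combination of the identity and of operators $1\pm h\otimes h'$, with $h$ and $h'$ Hermitian and of norm at most one. Each of these is nonnegative and diagonal in a product basis. Thus $\sigma$ is separable, which proves the last statement of (B).

To estimate $\rho_{12}-\sigma$, consider the column of a label with $r=\ell_1+\ell_2$. The absolute column sums of each $\mu_a$ are at most four. The term of order $n$ in either series thus has an absolute column sum of at most $e^{\beta v}(4\beta v)^n/n!$, and $4\beta v\leq T^{-1/2}$ for large $T$. If $n\leq r/4$, every intermediate label has $K\geq r^2/8$, which supplies a further factor $e^{-r^2/8T}$. If $r\leq L_0/2$, the terms with $n\leq L_0/4$ are identical in the two series. The absolute column sum of $\rho_{12}-\sigma$ is consequently bounded by
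\begin{equation}
\begin{cases}CT^{-L_0/8},&r\leq L_0/2,\\[2pt]
C\left(e^{-r^2/8T}+T^{-r/8}\right),&r>L_0/2.\end{cases}
\end{equation}
At most $C(1+r)^3$ labels share a value of $r$. Both $L_0\ln T$ and $L_0^2/T$ are of order $T\ln^2T$, so
\begin{equation}
\sum_{x,x'}|(\rho_{12}-\sigma)(x,x')|\leq e^{-cT\ln^2T}.\label{entry}
\end{equation}
The left side bounds the trace norm of $\rho_{12}-\sigma$ and that of its partial transpose. The partial transpose of $\sigma$ is nonnegative, which gives the upper bound in Eq.~(\ref{BN}). Finally, no local protocol applied to $\sigma$ reaches a fidelity above $1/d$. Any protocol applied to $\rho_{12}$ therefore obeys $P(F-1/d)\leq\|\rho_{12}-\sigma\|_1$. This gives the upper bound in Eq.~(\ref{BP}) and completes the proof of (B).

These results differ qualitatively from those of any fixed truncation. A thermal state in finite dimension has a smallest eigenvalue $\lambda_0>0$. It contains the separable part $\lambda_0$ times the identity, which keeps a relative weight of at least $\lambda_0$ under any filter. Hence $1-F\geq\lambda_0(1-1/d)$, in line with the known limits on purifying a single copy \cite{Kent98,Horodecki99}. Statement (A) thus fails in the two-level model at every positive temperature. Statement (B) explains why small bases miss the effect: the entanglement involves levels of order $T\ln T$, far above the typical thermal value $\sqrt T$. There is no conflict with Ref.~\cite{Merkli25}, since the dipole-dipole interaction is bounded but not Hilbert-Schmidt.

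The two field directions singled out in Ref.~\cite{Liao16} retain a special property in the full model. For two planar molecules in a uniform parallel or perpendicular field, $H$ commutes with their exchange and with the reflection of both dipoles about the field axis. Consider a joint eigenstate that is odd under the reflection. The Schmidt decomposition of its even-odd component brings it to the form $\sum_n\sqrt{w_n/2}\,(|e_no_n\rangle\pm|o_ne_n\rangle)$, with orthonormal even functions $e_n$ and odd functions $o_n$. The local map $|e_n\rangle\mapsto|0\rangle|n\rangle$, $|o_n\rangle\mapsto|1\rangle|n\rangle$ then produces $(|01\rangle\pm|10\rangle)/\sqrt2$ with certainty. These states are the exact counterparts of the two maximally entangled eigenstates of that work. By contrast, the crossing of the two lowest levels found there at $\Omega_{12}/B\simeq2.9$ is caused by the truncation, since the ground state of $H$ is never degenerate \cite{Reed78}.

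\section{Conclusions}

We have analyzed the entanglement of planar and spatial polar molecules with their full rotational spectra. Any pair in a finite array yields Bell states, and maximally entangled states of every dimension, with fidelity arbitrarily close to one. This holds for all field directions, in all eigenstates, and at all finite temperatures. The threshold temperature of few-level models is replaced by a decay in which $-\ln\mathcal N$ grows as $T\ln^2T$, up to constant factors that are independent of the size of the array. The same law governs the best success probability. That probability is extremely small at high temperature, so the result describes the structure of the thermal state and is not a practical source of Bell pairs. It also relies on rigid molecules at fixed positions. The exact coefficient of $T\ln^2T$ remains open, as does a bound uniform in $N$ for spatial molecules below $T_0$.

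\end{document}
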